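\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Diff}{{\rm Diff}({\mathbb C}^{n},0)}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\p}{{\mathfrak p}}
\newtheorem*{main}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{que}{Question}
\begin{document}

\title[Asymptotic extension of formal conjugations]
{Asymptotic extension of formal conjugations along fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
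\maketitle

\section*{Abstract}
Rib\'on found formally conjugated germs of biholomorphism of $(\C^n,0)$ that admit no transversally formal conjugation, i.e.\ none that converges in the directions of the fixed points set. We prove that, nevertheless, \emph{every} formal conjugation is the asymptotic expansion of a transversally formal conjugation defined along a very general ray of fixed points. Nothing is assumed about the dimension, the eigenvalues or the singularities of the fixed points set.

We also prove that formal conjugacy propagates from the origin to very general nearby fixed points, and that at a very general fixed point the transversally formal conjugations are dense among the formal ones. Explicit examples show that exceptional points cannot be avoided. This answers, for arbitrary germs, three questions that Rib\'on had answered for unfoldings of diffeomorphisms in one variable.

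Keywords: formal classification, fixed points set, asymptotic expansions, Artin approximation, involutive systems.

\section{Introduction}
A formal change of coordinates between two analytic dynamical systems often diverges. It may still have a geometrical meaning. For diffeomorphisms tangent to the identity in one variable, a formal conjugation is the asymptotic expansion of true conjugations defined in sectors \cite{MR}. Formal solutions of analytic ordinary differential equations are realized in the same way \cite{RS,Br}. In several variables small divisors rule out a general theory of summation, and it is not clear what a formal conjugation says about any point other than the origin.

The natural points to examine are the other fixed points, since formal conjugacy makes sense at each of them. This problem was raised by Rib\'on \cite{Ri}. The goal of this paper is to solve it without restrictions on the diffeomorphisms.

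\subsection{Formal conjugations along fixed points}
Let $\Diff$ be the group of germs of biholomorphism at $0\in\C^n$. A \emph{conjugation} from $\varphi$ to $\psi$ is a formal diffeomorphism $\hat\sigma$ with $\hat\sigma\circ\varphi=\psi\circ\hat\sigma$. Let $I$ be the ideal of the analytic set $\Fix(\varphi)$. We say that $\hat\sigma$ \emph{converges modulo} $I^k$ if its components are congruent modulo $I^k$ to convergent series. It has \emph{convergent action} if this holds for $k=1$. It is \emph{transversally formal} (t.f.) if this holds for all $k$, and \emph{uniformly t.f.} (u.t.f.) if the convergent series can be taken on a common neighborhood of $0$. For $q\in\Fix(\varphi)$ we write $\varphi_q(\zeta)=\varphi(q+\zeta)-q$.

Let $\varphi,\psi\in\Diff$ be formally conjugated. The questions of \cite{Ri} are the following.

\begin{que}\label{q1}
Can the conjugation be chosen with convergent action?
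\end{que}
\begin{que}\label{q2}
If $\hat\sigma$ has convergent action, is $\varphi_q$ formally conjugated to $\psi_{\hat\sigma(q)}$ at the fixed points $q$ near the origin?
\end{que}
\begin{que}\label{q3}
If so, is there a t.f., or even u.t.f., conjugation with the same action?
\end{que}

Rib\'on treated unfoldings $(h(x,x_1,\dots,x_m),x_1,\dots,x_m)$. For them the first answer is yes, the second is yes for generic $q$, and the third is no. Our main result says that the third answer becomes positive for all germs, and for the given conjugation, once extension is understood asymptotically.

\begin{defi}\label{def:ext}
Let $c$ be a holomorphic map from a disc to $\Fix(\varphi)$ with $c(0)=0$, and let $R=e^{i\theta}[0,\epsilon]$ with $\epsilon>0$. An \emph{extension of $\hat\sigma$ along the ray} $c|_R$ is a family of formal maps $\sigma_t(\zeta)=\sum a_\alpha(t)\zeta^\alpha$, $t\in R$, such that:
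\begin{enumerate}
\item[(a)] $a_\alpha$ is $C^\infty$ on $R$ and real analytic on $R\setminus\{0\}$, and its Taylor series at $0$ is $(\partial^\alpha\hat\sigma)(c(t))/\alpha!$;
\item[(b)] $\partial\sigma_t/\partial t=D\sigma_t\cdot c'(t)$;
\item[(c)] $a_0(t)\in\Fix(\psi)$, and $\sigma_t-a_0(t)$ is a conjugation from $\varphi_{c(t)}$ to $\psi_{a_0(t)}$.
\end{enumerate}
\end{defi}

Condition (b) is the relation satisfied by the Taylor series of a single map at the points $c(t)$. Note that $R$ does not depend on $\alpha$.

A subset of a complex manifold is \emph{thin} if it lies in a countable union of closed, nowhere dense analytic subsets. A property holds at \emph{very general} points if it holds outside a thin set. We fix a representative of $\varphi$ and denote by $V$ the smooth part of $\Fix(\varphi)$.

\begin{main}
Let $\hat\sigma$ be a conjugation between $\varphi,\psi\in\Diff$. Let $c$ be a non-constant holomorphic map from a disc to $\Fix(\varphi)$ with $c(0)=0$.
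\begin{enumerate}
\item For all but countably many $\theta$, the conjugation $\hat\sigma$ has an extension $(\sigma_t)$ along a ray of $c$ of direction $\theta$.
\item There is a thin set $\Xi\subset TV$, depending only on $\varphi$, with the following property. If $(c(t),c'(t))\in TV\setminus\Xi$ for some $t$, then for all but countably many $\theta$ the extension can be chosen so that $\sigma_t$ is t.f.\ along $\Fix(\varphi)$ for every $t\neq0$.
\end{enumerate}
\end{main}

Every positive-dimensional component of $(\Fix(\varphi),0)$ contains curves as in (2). It suffices to resolve its singularities and take $at+bt^2$, with $(a,b)$ very general, in a chart centered over the origin.

\subsection{Answering the questions}
The next two theorems give positive answers to questions \ref{q3} and \ref{q2} at very general points. The first is an analogue of Artin's approximation theorem for the conjugacy equation.

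\begin{teo}\label{teo:A}
There is a thin set $\Sigma\subset V$, depending only on $\varphi$, with the following property. Let $q\in V\setminus\Sigma$ and let $\hat\sigma$ be a conjugation from $\varphi_q$ to any $\psi\in\Diff$. Then for every $N$ there is a t.f.\ conjugation from $\varphi_q$ to $\psi$ with the same $N$-jet as $\hat\sigma$. If $\hat\sigma$ converges modulo $I^k$, the new conjugation can be taken congruent to $\hat\sigma$ modulo $I^k$.
\end{teo}

The set $\Sigma$ is explicit. It is where the dimensions of certain spaces of jets of $\varphi$-invariant vector fields jump (definition \ref{def:reg}).

\begin{teo}\label{teo:B}
Let $\hat\sigma$ be a conjugation between $\varphi,\psi\in\Diff$. There are $\tau\in\Diff$ with $\tau(\Fix(\varphi))=\Fix(\psi)$ and a neighborhood $U$ of $0$ such that, for very general $q\in V\cap U$, there is a t.f.\ conjugation from $\varphi_q$ to $\psi_{\tau(q)}$. If $\hat\sigma$ has convergent action, then $\tau$ and these conjugations can be chosen to act on $\Fix(\varphi)$ as $\hat\sigma$ does.
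\end{teo}

\section{Studying the exceptional points}
The map $\tau$ in theorem \ref{teo:B} need not come from a conjugation, because question \ref{q1} has a negative answer.

\begin{teo}\label{teo:C}
Let $\varphi$ and $\psi$ be the time one maps of
\[ xy^2\frac{\partial}{\partial y}-(1-y^2)x^2\frac{\partial}{\partial x}
\quad\text{and}\quad
xy^2\frac{\partial}{\partial y}-x^2\frac{\partial}{\partial x}. \]
They are formally conjugated, and no conjugation has convergent action. There are such pairs in every dimension $n\geq2$.
\end{teo}

This strengthens the Main Theorem of \cite{Ri} and makes it explicit. The next example shows that $\Sigma$ cannot be replaced by a proper analytic subset.

\begin{teo}\label{teo:D}
Consider the birational maps of $\C^3$
\begin{align*}
\varphi(x,z,y)&=(yx,\ y(1-x)z,\ y),\\
\psi(x,z,y)&=\Big(yx,\ y(1-x)z+\frac{yx^2}{1-x},\ y\Big),
\end{align*}
and let $q=(0,0,y_0)$ with $y_0\neq0,1$. There is always a conjugation from $\varphi_q$ to $\psi_q$ acting as the identity on the fixed line. There is a t.f.\ conjugation if and only if $y_0$ is not a root of unity.
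\end{teo}

It follows that there is no u.t.f.\ conjugation at any point with $|y_0|=1$, so t.f.\ cannot be improved to u.t.f.\ in theorem \ref{teo:A}. We will also see that the action of every conjugation can fail to be Gevrey (remark \ref{rem:gev}), and that rays cannot be replaced by sectors in the Main Theorem (remark \ref{rem:sec}).

\subsection{Outline of the proofs}
The method of \cite{Ri} rests on a scalar homological equation, which is special to unfoldings. We expand the conjugacy equation in powers of $I$ instead. This gives an infinite tower of partial differential equations on $V$, in which each floor may impose new conditions on all the lower ones.

For geometric structures of finite order, formal equivalence is known to imply analytic equivalence at general points. This goes back to Cartan; see \cite{Mo,Hw}, and \cite{BRZ,OSV} for related results. It does not apply to conjugacy, which is a functional equation. Our substitute is an elimination statement (proposition \ref{pro:key}): off $\Sigma$, each floor of a conjugation solves a finite analytic system whose symbol is that of the formal centralizer. We then normalize the conjugation by the centralizer and obtain convergence by the classical method of Riquier \cite{Riq}, close to the form given by Malgrange \cite{Ma1}.

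For the Main Theorem, the $1$-jet of $\hat\sigma$ along $c$ is first realized in a sector, by an argument of Ramis--Sibuya type \cite{RS}. What remains is a triangular system of linear equations for Spencer's operator. They are solved on a fixed ray because flat functions form an injective module over a ring of differential operators. Injectivity also lets us normalize along the whole ray without changing the asymptotic expansion. The two technical statements of classical type are proved in the last two sections.

\section{Formal properties of the centralizer}
Fix $q\in V$ and coordinates $(x,y)\in\C^{n-d}\times\C^d$ centered at $q$ with $I=(x)$. We suppose $d\geq1$, since at an isolated fixed point every series is t.f. Let ${\mathfrak m}$ be the maximal ideal. Vector fields are identified with $n$-tuples of series.

For $k\geq0$, let $\X_k$ be the space of formal vector fields tangent to $V$ with coefficients in $I^k$. Let $\X_{k,l}\subset\X_k$ consist of those with coefficients in $I^{k+1}+I^k{\mathfrak m}^l$. The part of $v\in\X_k$ of degree $k$ in $x$ is denoted by $w(v)$. It is a series in $y$ with values in a finite-dimensional space $W$, and $v\in\X_{k,l}$ means that $w(v)$ has order at least $l$. Thus $\X_{k,l}/\X_{k,l+1}$ is the space $H_l$ of homogeneous polynomial maps $\C^d\to W$ of degree $l$.

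Let $G_k$ be the group of formal diffeomorphisms $\hat\sigma\in Id+\X_k$ with $j^1\hat\sigma=Id$. We put $w(\hat\sigma)=w(\hat\sigma-Id)$. If $v\in\X_{k,m}$ and $f\in{\mathfrak m}^2$, then $v(f)\in I^{k+1}+I^k{\mathfrak m}^{m+1}$. Hence, for $\hat\sigma\in G_k$, the automorphism $v\mapsto D\hat\sigma\cdot v$ of $\X_{k,m}$ induces the identity on $H_m$, and
\begin{equation}\label{equ:add}
\hat\sigma\circ\exp v\equiv\hat\sigma+v \pmod{\X_{k,m+1}}
\quad\text{if } v\in\X_{k,m},\ j^1v=0 .
\end{equation}

A vector field is \emph{invariant} if $v\circ\varphi=D\varphi\cdot v$. The flow of an invariant field that vanishes at $0$ commutes with $\varphi$.

\begin{defi}\label{def:reg}
For $l\geq1$ and $L\geq k+l$ let
\[ N_{k,l,L}(q)=\{j^Lv:\ v\in\X_{k,l},\ j^L(v\circ\varphi-D\varphi\cdot v)=0\}. \]
The point $q$ is \emph{regular} if each function $\dim N_{k,l,L}$ is constant on some neighborhood of $q$ in $V$. The set of non-regular points is $\Sigma$.
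\end{defi}

Each $N_{k,l,L}$ is the kernel of a holomorphic map of vector bundles on $V$. So $\Sigma$ is thin, and the regular points are those where all these dimensions take their minimum on the connected component.

Fix $k$. For $l\geq 1$ let $g_l\subset H_l$ be the image of the invariant fields in $\X_{k,l}$. The spaces $N_{k,l,L}(q)$ have finite dimension, so they satisfy the Mittag-Leffler condition. Therefore $g_l$ is also the image of $N_{k,l,L}(q)$ for large $L$.

Let $w$ be a formal solution of a system $F(y,j^lw(y))=0$, where $F$ is holomorphic at $(0,j^lw(0))$. The \emph{symbol} of the system is the operator $P=\sum_{|\alpha|=l}P_\alpha\partial^\alpha$, where $P_\alpha$ is the derivative of $F$ with respect to $\partial^\alpha w$ at that point.

\begin{pro}\label{pro:key}
Let $q$ be regular and $l\geq1$. Let $\hat\sigma\in G_k$ conjugate $\varphi$ to a convergent $\psi$. Then $w(\hat\sigma)$ solves a holomorphic system of order $l$ whose symbol has kernel $g_l$ on $H_l$. Moreover $\partial_{y_i}g_{l+1}\subset g_l$ for all $i$.
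\end{pro}

\begin{proof}
Take $L$ such that $N_{k,l,L}(q)$ has image $g_l$. We have $j^L\X_k=A\oplus B$ with $A=H_0\oplus\dots\oplus H_l$ and $B=j^L\X_{k,l+1}$. For $p=(0,y)$, $a\in A$ and $b\in B$, consider the polynomial map $s=Id+a+b$ and put
\[ \E(y,a,b)=j^L_{\zeta=0}\big[\psi(p+s(\zeta))-p-s(\varphi_p(\zeta))\big]. \]
This map is holomorphic near the base point $(0,a^0,b^0)$ given by $s=j^L\hat\sigma$. Its derivative there in the direction $j^L(D\hat\sigma\cdot v)$, for $v\in\X_{k,1}$, is
\begin{equation}\label{equ:lin}
j^L\big[(D\hat\sigma\circ\varphi)\,(D\varphi\cdot v-v\circ\varphi)\big].
\end{equation}
So $\partial\E/\partial b$ has a kernel of dimension $e=\dim N_{k,l+1,L}(q)$ at the base point.

We want to eliminate $b$. The invertible $L$-jets in $Id+B$ form an algebraic group. The invertible jets with the same component $a$ as $s$ are the $s\circ h$ with $h$ in that group. If $s$ solves $\E=0$, then $s\circ h$ does if and only if $h$ commutes with $j^L\varphi_p$. This stabilizer has Lie algebra $N_{k,l+1,L}(p)$. By regularity, every non-empty fiber of $\{\E=0\}$ over a point $(y,a)$ is smooth of dimension $e$ near the base point.

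Split $b=(b',b'')$, with $b''\in\C^e$, and $\E=(\E',\E'')$ so that $\partial\E'/\partial b'$ is invertible. Solve $\E'=0$ for $b'$ and substitute in $\E''$. We obtain a map $\Psi(y,a,b'')$ on a polydisc. If $\Psi(y,a,\cdot)$ has a zero, then its zero set has dimension $e$, so it vanishes identically. Consequently
\[ F(y,a)=\Psi(y,a,(b^0)'') \]
vanishes on $\{\E=0\}$. By the Nullstellensatz, a power of each component of $F$ lies in the ideal of $\E$ near the base point.

Let $\tilde\sigma\in Id+\X_k$ be a conjugation from $\varphi$ to $\psi$ whose $L$-jet is close to that of $\hat\sigma$. The $L$-jet of $\tilde\sigma(p+\zeta)-p$ is a formal solution $(a(y),b(y))$ of $\E=0$, and $a(y)=j^lw(\tilde\sigma)(y)$. Hence
\begin{equation}\label{equ:F}
F(y,j^lw(\tilde\sigma))=0 .
\end{equation}

At the base point $\partial\Psi/\partial b''=0$. So $\dot a\in H_l$ lies in the kernel of $\partial F/\partial a$ if and only if $(0,\dot a,\dot b)$ lies in the kernel of $d\E$ for some $\dot b$. By (\ref{equ:lin}) and the choice of $L$, this means $\dot a\in g_l$. Thus the symbol $P$ has kernel $g_l$ on $H_l$.

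Finally let $h\in g_{l+1}$ be the image of an invariant $v\in\X_{k,l+1}$. Differentiate (\ref{equ:F}) for $\tilde\sigma=\hat\sigma\circ\exp(\lambda v)$ at $\lambda=0$. The terms of degree one in $y$ give $Ph=0$. Hence $P\partial_{y_i}h=0$, that is, $\partial_{y_i}h\in g_l$.
\end{proof}

Fix a basis of $W$. A pair $(\alpha,i)$ labels both the derivative $\partial^\alpha w_i$ and the monomial $y^\alpha$ of the component $w_i$. We order these pairs lexicographically according to
\begin{equation}\label{equ:ord}
(|\alpha|,-\alpha_d,\alpha_1,\dots,\alpha_{d-1},i).
\end{equation}
Given a graded submodule of $\C[\partial_y]\otimes W^*$, a pair is \emph{principal} if it labels the largest term of a non-zero element. Otherwise it is \emph{parametric}. The \emph{parametric part} of $w$ is the subseries formed by its parametric monomials. The next proposition is proved in section \ref{sec:riq}.

\begin{pro}\label{pro:riq}
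Let $w$ be a formal solution of a holomorphic system. Suppose that its parametric part, with respect to the module generated by the rows of the symbol, converges. Then $w$ converges.
\end{pro}

Let $q$ be regular. By proposition \ref{pro:key} with $\hat\sigma=Id$, the annihilators $g_m^\perp$, $m\geq1$, form a graded submodule. From now on, principal and parametric refer to this module. By Gaussian elimination, the parametric coefficients of an element of $g_m$ can be prescribed arbitrarily. The module is finitely generated, so for large $l$ the space $g_l^\perp$ generates it in all degrees $m\geq l$. The two propositions, for such an $l$, give the following criterion.

\begin{cor}\label{cor:conv}
Let $q$ be regular and let $\hat\sigma\in G_k$ conjugate $\varphi$ to a convergent germ. If the parametric part of $w(\hat\sigma)$ converges, then $\hat\sigma$ converges modulo $I^{k+1}$.
\end{cor}

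We now define $\Xi$. For $\nu\in T_qV$, let $N'_{k,l,L}(q,\nu)\subset N_{k,l,L}(q)$ consist of the jets whose image in $H_l$ is killed by $\partial_\nu$. Let $\Xi\subset TV$ be the set where one of the functions $\dim N_{k,l,L}$, $\dim N'_{k,l,L}$ is not locally constant. It is a countable union of closed, nowhere dense analytic sets.

\begin{lem}\label{lem:nonchar}
Let $(q,\nu)\in TV\setminus\Xi$. Then $q$ is regular and, for each $k$, the map $\partial_\nu:g_{m+1}\to g_m$ is onto for all large $m$.
\end{lem}

\begin{proof}
Regularity is clear. For large $L$, the kernel of $\partial_\nu$ on $g_l$ has dimension $\dim N'_{k,l,L}-\dim N_{k,l+1,L}$. This number is the same for all $\nu\in T_qV$ outside $\Xi$, and these $\nu$ are the complement of a thin subset of $T_qV$. So we may suppose that $\partial_\nu$ lies in no associated prime of $\bigoplus g_m^*$ other than the irrelevant ideal. Then multiplication by $\partial_\nu$ is injective in large degrees, which is the dual assertion.
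\end{proof}

\section{Transversally formal conjugations at very general points}

\begin{proof}[Proof of theorem \ref{teo:A}]
Suppose that $\hat\sigma$ converges modulo $I^k$; for $k=0$ this is no condition. It suffices to find a conjugation that converges modulo $I^{k+1}$, is congruent to $\hat\sigma$ modulo $I^k$ and has the same $N$-jet. We can then iterate and take the $I$-adic limit.

The map $\hat\sigma$ identifies the ideals generated by $\psi-Id$ and $\varphi_q-Id$. Radicals of analytic ideals commute with completion, so $\Fix(\psi)$ is smooth and equals $\hat\sigma(V)$. Choose a convergent $\sigma$ with $\sigma(V)=\Fix(\psi)$, $j^1\sigma=j^1\hat\sigma$ and $\sigma\equiv\hat\sigma$ modulo $I^k$. After composing with $\sigma^{-1}$ and conjugating $\psi$, we may suppose $\hat\sigma\in G_k$.

For any $N'$, the invariant fields in $\X_k$ with zero $N'$-jet have finite codimension among all invariant fields in $\X_k$. So their leading terms fill $g_m$ for all but finitely many $m$. Hence there are $m_0$ and integers $N_m\geq\max(N,1)$, tending to infinity, with the following property: for $m\geq m_0$, each element of $g_m$ is the image of an invariant $v\in\X_{k,m}$ with $j^{N_m}v=0$.

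By (\ref{equ:add}) we can choose such fields $v_m$ successively so that the parametric coefficients of degree $m$ of
\[ w(\hat\sigma\circ\exp v_{m_0}\circ\dots\circ\exp v_m) \]
vanish. Later factors do not alter them. The compositions converge in the Krull topology to a conjugation $\hat\tau\in G_k$ with the same $N$-jet as $\hat\sigma$. The parametric part of $w(\hat\tau)$ is a polynomial, so corollary \ref{cor:conv} applies.
\end{proof}

For theorem \ref{teo:B} we use P\l oski's theorem \cite{Pl}. It says that if $\hat u(z)$, with $\hat u(0)=0$, is a formal solution of analytic equations $f(z,u)=0$, then $\hat u(z)=u(z,\hat b(z))$, where $u(z,b)$ is a convergent solution depending on additional variables $b$, and $\hat b$ is formal with $\hat b(0)=0$. The specialization step below is in the spirit of Seidenberg's embedding theorem \cite{Se}.

\begin{proof}[Proof of theorem \ref{teo:B}]
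For an irreducible component $\gamma$ of $(\Fix(\varphi),0)$, the ring $\hat{\mathcal O}_\gamma=\C[[z]]/I(\gamma)\C[[z]]$ is a domain. Let $\p_\gamma$ be the kernel of the map $\C\{z,z'\}\to\hat{\mathcal O}_\gamma$ given by $f\mapsto f(z,\hat\sigma(z))$. Let $Q$ be the countable ring generated by $z$, $z'$ and the derivatives of all orders of the components of $\varphi(z)$ and $\psi(z')$. We first find $\tau\in\Diff$ such that
\begin{equation}\label{equ:tau}
f(z,\tau(z))\in I(\gamma)\iff f\in\p_\gamma
\qquad\text{for all $\gamma$ and all } f\in Q .
\end{equation}

The conditions $f(z,z')\in I(\gamma)$, for generators $f$ of the ideals $\p_\gamma$, are analytic equations in $z'$ and in auxiliary unknowns. P\l oski's theorem gives a convergent solution $T(z,b)$ with $\hat\sigma=T(z,\hat b(z))$. Choose a linear form $\ell$ that vanishes identically on no $\gamma$ (we may suppose that $0$ is not an isolated fixed point). For a vector $\lambda$ put
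\[ \tau_\lambda(z)=T\big(z,\,j^1\hat b(z)+\lambda\,\ell(z)^2\big). \]
Then $j^1\tau_\lambda=j^1\hat\sigma$, and the implication $\Leftarrow$ holds in (\ref{equ:tau}).

If $f\notin\p_\gamma$, then $f(z,T(z,b))$ does not vanish identically for $z\in\gamma$. Since $\lambda\mapsto b$ is an open map when $\ell(z)\neq0$, the condition $f(z,\tau_\lambda(z))\in I(\gamma)$ fails for some $\lambda$. Modulo each power of the maximal ideal this condition is polynomial in $\lambda$, so it defines a proper algebraic set. Thus a very general $\lambda$ gives (\ref{equ:tau}).

Applying (\ref{equ:tau}) to $\psi(z')-z'$ shows that $\tau(\Fix(\varphi))\subset\Fix(\psi)$. These germs have isomorphic completed local rings, and a surjective endomorphism of a Noetherian ring is injective. So the inclusion is an equality.

Choose a small $U$ in which each $\gamma$ has an irreducible representative. By (\ref{equ:tau}), for very general $q\in\gamma\cap V$ the evaluation at $(q,\tau(q))$ is an embedding $Q/(Q\cap\p_\gamma)\to\C$. The field $\C$ is algebraically closed and has uncountable transcendence degree. So the embedding extends to the subring of $\hat{\mathcal O}_\gamma$ obtained by adjoining all the derivatives of $\hat\sigma$. Apply it to the coefficients of $\hat\sigma(z+\zeta)-\hat\sigma(z)$, regarded as a series in $\zeta$. The conjugacy equation is a collection of polynomial relations between these coefficients over $Q$, and the Jacobian is non-zero. We obtain a conjugation from $\varphi_q$ to $\psi_{\tau(q)}$. If $q\notin\Sigma$, theorem \ref{teo:A} gives a t.f.\ one.

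If the action converges, write $\hat\sigma=\tau+\sum h_j\hat u_j$, where $\tau\in\Diff$ and the $h_j$ generate $I$. Adjoin to $Q$ the derivatives of $\tau$ and of the $h_j$. Now (\ref{equ:tau}) is obvious. Extend the embedding also to the derivatives of the $\hat u_j$. The resulting conjugation acts as $\tau$ on $V$, and we apply theorem \ref{teo:A} with $k=1$.
\end{proof}

\section{Irregular singularities on the fixed curve}
The vector fields of theorem \ref{teo:C} are geodesic fields of meromorphic affine connections with a double pole on the line $x=0$. The use of such connections in local dynamics is due to Abate and Tovena \cite{AT}. Their formal and analytic classifications are compared in \cite{BCT}. We need only a direct computation.

\begin{proof}[Proof of theorem \ref{teo:C}]
Both maps are tangent to the identity and have fixed points set $x=0$. By uniqueness of the infinitesimal generator, a conjugation of the maps is the same as a conjugation of the vector fields. It has the form $(xu(y)+O(x^2),\,h(y)+O(x))$ with $u(0)\neq0$. The terms of lowest degree in $x$ give
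\begin{equation}\label{equ:geo}
y^2h'=uh^2,\qquad y^2f'+(1-y^2)f=1,\qquad\text{where } f=1/u .
\end{equation}
Conversely, if (\ref{equ:geo}) holds and $h$ is a formal diffeomorphism, then $(xu(y),h(y))$ is a conjugation.

The second equation has a unique formal solution $f=\sum(-1)^je_jy^j$. It is given by $e_0=1$, $e_1=0$ and $e_j=(j-1)e_{j-1}+e_{j-2}$. Since $u/y^2$ has no residue, $-1/h=\int u/y^2$ solves the first equation. So the maps are conjugated. We have $e_j\geq(j-1)!$ for $j\geq2$. Hence $u=y^2h'/h^2$ diverges, and so does $h$.

For $n>2$ take the products with $z\mapsto2z$ on $\C^{n-2}$. The restriction $Z$ to $z=0$ of the $z$-component of a conjugation satisfies $Z\circ\varphi=2Z$, so it vanishes. Thus the conjugation restricts to one in dimension two.
\end{proof}

\begin{rem}\label{rem:gev}
Let $Y=y_1\partial_{y_1}-\alpha y_2\partial_{y_2}$ with $\alpha>0$ irrational. Compare $xY-b(y)x^2\partial_x$, where $b(0)=1$, with $xY-x^2\partial_x$. The equations become $Dh\cdot Y=u\,(Y\circ h)$ and $Yf+bf=1$. They are solvable, and necessarily $h=(C_1y_1e^{\rho},C_2y_2e^{-\alpha\rho})$ with $Y\rho=u-1$. As in Cremer's argument, we can choose the coefficients $b_{ij}=\pm1$ successively so that $|f_{ij}|\geq|1+i-\alpha j|^{-1}$. For a sufficiently Liouville $\alpha$, the series $f$ lies in no Gevrey class, and then neither does $h$. So the Main Theorem cannot be obtained by multisummation.
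\end{rem}

\section{Resonance phenomenon}
We use the Kontsevich series
\[ K(y)=\sum_{j\geq0}(1-y)(1-y^2)\cdots(1-y^j). \]
It defines an element of $\C[[y-y_0]]$ at every root of unity $y_0$.

\begin{lem}\label{lem:kon}
This element diverges for every root of unity $y_0$.
\end{lem}

\begin{proof}
This is a standard consequence of Zagier's strange identity. Let $\chi$ be the primitive character modulo $12$ and put $C(j)=\chi(j)y_0^{(j^2-1)/24}$. This function is even and periodic, with mean zero and $C(0)=0$. The identity \cite{Za}, expanded as in \cite{LZ}, reads
\[ e^{-t/24}K(y_0e^{-t})=-\frac12\sum_{r\geq0}L(-2r-1,C)\frac{(-t/24)^r}{r!}. \]
The function $\sum_{j\geq1}C(j)e^{-js}=\sum_{r\geq 0}L(-r,C)(-s)^r/r!$ is odd. It is rational in $e^{-s}$, and it has a pole because $C(j)$ does not tend to $0$. So $|L(-2r-1,C)|\geq\delta^r(2r+1)!$ for some $\delta>0$ and infinitely many $r$.
\end{proof}

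\begin{proof}[Proof of theorem \ref{teo:D}]
Near $q$ both fixed points sets are the line $x=z=0$. The map $(x,z+xv(x,y),y)$ conjugates $\varphi$ to $\psi$ if and only if
\begin{equation}\label{equ:q}
v(yx,y)=(1-x)v(x,y)+\frac{x}{1-x}.
\end{equation}
The same equation says that the surface $z=xv(x,y)$ is $\psi$-invariant. For $v=\sum v_j(y)x^j$ it becomes
\[ v_{j-1}=1+(1-y^j)v_j\qquad(j\geq1). \]
If $y_0$ is not a root of unity, put $v_0=0$ and solve upwards. The $v_j$ are holomorphic at $y_0$, so we get a t.f.\ conjugation. If $y_0$ is a root of unity, infinitely many of the factors $1-y^j$ vanish at $y_0$. Iterating the recurrence shows that it has exactly one solution in $\C[[y-y_0]]$, and that $v_0=K$.

Suppose that in the second case there is a t.f.\ conjugation. Its inverse $(X,Z,Y)$ has components in $\C\{y-y_0\}[[x,z]]$, and $X,Z$ generate the ideal $(x,z)$. The surfaces $X=0$ and $Z=0$ are $\psi$-invariant, and at least one of them is transversal to $\partial/\partial z$. By the implicit function theorem it has the form $z=xv$ with $v\in\C\{y-y_0\}[[x]]$. Then $v$ solves (\ref{equ:q}), so $K$ converges. This contradicts lemma \ref{lem:kon}.
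\end{proof}

\begin{rem}\label{rem:sec}
Put $\mu=(1+y)/3$ and $\varphi=(2x_1,\mu x_2,5z,y)$. Define $\psi$ by adding $\sum_{a,b\geq1}x_1^ax_2^b$ to the third component. These maps are formally conjugated at the origin, because $2^a3^{-b}\neq5$. The multipliers force $a_0(t)=c(t)$ in any extension.

The points $y_0$ where some $2^a\mu^b$ equals $5$ are dense near $0$. At such a point the formal first integrals of $\varphi$ are the series in $y-y_0$. So a conjugation would preserve $y=y_0$ and linearize the restriction of $\psi$, which has a nonlinear Poincar\'e--Dulac normal form. Hence there is no extension to an open sector.
\end{rem}

\section{Proof of the Main Theorem}
The following proposition is proved in section \ref{sec:sec}. We write $f[u]$ for the value of a differential expression $f$ on $u$.

\begin{pro}\label{pro:sec}
Let $\hat u\in(t\C[[t]])^m$ and $\R=\C\{t,u\}[u',u'',\dots]$. Every direction, except finitely many, bisects an open sector $D$ carrying a holomorphic $u$ asymptotic to $\hat u$ with the following property: if $f\in\R$ and $f[\hat u]=0$, then $f[u]=0$ near the vertex.
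\end{pro}

\subsection{Choice of the ray}
Choose a map $\pi(\xi,t)$, $\xi\in\C^{n-1}$, with $\pi(0,t)=c(t)$. We require that it be a local biholomorphism at $(0,t)$ for small $t\neq0$, and that its Taylor coefficients in $\xi$ be meromorphic on a fixed disc around $t=0$. For instance, if $c_n$ is not constant we can take $c(t)+(\xi,0)$. Define the following power series in $(\xi,s)$, with coefficients in $\C((t))$:
\[ \Pi=\pi(\xi,t+s)-c(t),\qquad \Phi=\Pi^{-1}\circ\varphi_{c(t)}\circ\Pi,\qquad \hat S=\hat\sigma(c(t)+\Pi). \]
Put $\nabla=\partial_t-\partial_s$. Since $\nabla\Phi=(0,-1)$, the derivation $\nabla$ commutes with $\Phi^*:f\mapsto f\circ\Phi$. The series $\hat S$ solves
\begin{equation}\label{equ:S}
\Phi^*S=\psi(S),\qquad\nabla S=0,
\end{equation}
where $\psi$ is expanded at the constant term $\hat a_0=\hat\sigma(c(t))$.

Let $\K\subset\C((t))$ be the differential field generated over ${\mathbb Q}$ by:
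\begin{itemize}
\item $t$ and the coefficients of $\Pi$ and $\Phi$;
\item the entries of $\hat a_0$ and of $D\hat\sigma(c(t))$;
\item the values at $\hat a_0$ of all the derivatives of $\psi$ and of fixed generators of the ideal of $\Fix(\psi)$.
\end{itemize}
It is countable, and it contains the coefficients of $\hat S$ modulo $(\xi)^2$.

Apply proposition \ref{pro:sec} to $\hat u=(\hat a_0,D\hat\sigma(c(t))-D\hat\sigma(0))$ and shrink the radius of $D$. We obtain a differential embedding of $\K$ in the field of meromorphic functions on $D$. It sends each element to a function asymptotic to it. If $a_0$ is the image of $\hat a_0$, it sends $\partial^\alpha\psi(\hat a_0)$ to $\partial^\alpha\psi(a_0)$, and likewise for the generators. The non-zero elements of $\K$ have countably many zeros and poles altogether. Let $R$ be a ray such that $R\setminus\{0\}$ lies in $D$ and avoids them. Countably many sectors $D$ cover the allowed directions, so we have excluded only countably many directions. Evaluation at any $t_0\in R\setminus\{0\}$ is a field embedding $\K\to\C$.

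Let $\A$ be the ring of complex-valued real analytic functions $f$ on $R\setminus\{0\}$ such that $t^Nf$ is $C^\infty$ on $R$ for some $N$. It is a differential $\K$-algebra. By the Borel--Ritt theorem the Taylor map ${\sf T}:\A\to\C((t))$ is onto. Let $\F$ be its kernel, the ideal of flat functions.

\begin{lem}\label{lem:inj}
$\F$ is an injective module over the ring $\K[\partial]$ of linear differential operators.
\end{lem}

\begin{proof}
Left ideals of $\K[\partial]$ are principal. By Baer's criterion it suffices to show that every non-zero operator is surjective on $\F$. The leading coefficient is a unit of $\A$, so this amounts to solving a system $t^NY'=A(t)Y+\eta$ with $A$ smooth and $\eta$ flat. By the theorem of Kuznetsov and Malgrange \cite{Ku,Ma2}, every such system has a flat $C^\infty$ solution near $0$. Our system is linear and has analytic coefficients on $R\setminus\{0\}$, so the solution extends analytically to all of $R\setminus\{0\}$.
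\end{proof}

We let $\nabla$ act on vector fields in $(\xi,s)$ through their components, so that $\nabla v=[\nabla,v]$. Let $\z$ be a $\nabla$-stable space of such fields over $\K$, defined by linear equations that involve finitely many coefficients each. For a $\K$-vector space $E$, let $\z(E)$ be the space of solutions with coefficients in $E$. Then $\z(E)={\rm Hom}_\K(M,E)$, where $M$ is the span of the coefficient functionals modulo the equations. The formula
\[ (\partial e)(v)=\partial_t(e(v))-e(\nabla v) \]
makes $M$ a $\K[\partial]$-module. The $\K[\partial]$-linear maps $M\to\F$ are the fields $v\in\z(\F)$ with $\nabla v=0$.

\begin{lem}\label{lem:onto}
The map $\nabla:\z(\F)\to\z(\F)$ is onto.
\end{lem}

\begin{proof}
Given $\eta\in\z(\F)$, make $\F\oplus M$ a $\K[\partial]$-module by $\partial(f,e)=(f'+e(\eta),\partial e)$. By lemma \ref{lem:inj} it retracts onto $\F$. A retraction has the form $(f,e)\mapsto f+e(v)$ with $v\in\z(\F)$, and it commutes with $\partial$ exactly when $\nabla v=\eta$.
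\end{proof}

\subsection{Construction of the extension}
We first solve the first equation of (\ref{equ:S}) alone, over $\K$.

\begin{lem}\label{lem:theta}
There is $\Theta\in\K[[\xi,s]]^n$ with $\Phi^*\Theta=\psi(\Theta)$ and $\Theta\equiv\hat S$ modulo $(\xi)^2$.
\end{lem}

\begin{proof}
The $L$-jets that satisfy these conditions to order $L$ form a $\K$-variety $Z_L$. It is not empty, because of $\hat S$. Over $\overline\K$ it is a principal homogeneous space of the algebraic group of $L$-jets that commute with $\Phi$ and are congruent to $Id$ modulo $(\xi)^2$. Hence the images of the $Z_{L'}$ in $Z_L$ are closed, and they stabilize to a $\K$-variety $Z_L^*$.

The map $Z^*_{L+1}\to Z^*_L$ is onto. Its fibers are cosets of an algebraic subgroup of a vector group, so they are affine subspaces. The fiber over a $\K$-point contains a $\K$-point, namely the barycenter of a Galois orbit. Since $Z_1$ is a single $\K$-point, we conclude by induction.
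\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
For $k\geq2$ let $\z_k$ be the space of vector fields with coefficients in $(\xi)^k$ that commute with $\Phi^*$. It is $\nabla$-stable and $[\z_2,\z_k]\subset\z_{k+1}$.

The Jacobian of $\Theta$ is invertible over $\K$. So there is a unique vector field $\omega$ with $\nabla\Theta=\omega(\Theta)$. Its coefficients lie in $(\xi)^2$, since $\nabla\Theta=\nabla(\Theta-\hat S)$. Applying $\nabla$ to $\Phi^*\Theta=\psi(\Theta)$ gives
\[ \Phi^*\omega(\Theta)=D\psi(\Theta)\,\omega(\Theta)=\omega(\Phi^*\Theta). \]
Hence $\omega\in\z_2(\K)$.

For $v$ in $\z_2(\A)$ or $\z_2(\C((t)))$, the series $e^v\Theta=\Theta\circ\exp v$ solves the first equation of (\ref{equ:S}). It solves the second if and only if $\Omega(v)=0$, where
\[ \Omega(v)=\omega+e^{-v}\nabla e^v-\nabla=\omega+\sum_{j\geq0}\frac{(-{\rm ad}\,v)^j}{(j+1)!}\,\nabla v . \]
The map $\Theta^{-1}\circ\hat S$ commutes with $\Phi$ and is congruent to $Id$ modulo $(\xi)^2$. Its logarithm $\hat v$ lies in $\z_2(\C((t)))$, and $\Omega(\hat v)=0$.

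Applying a $\K$-linear section of ${\sf T}$ to the coefficients of $\hat v$, we get $v_2\in\z_2(\A)$ with ${\sf T}v_2=\hat v$. Then $\Omega(v_2)\in\z_2(\F)$. Suppose that ${\sf T}v_k=\hat v$ and $\Omega(v_k)\in\z_k(\F)$. By lemma \ref{lem:onto} there is $\eta\in\z_k(\F)$ with $\nabla\eta=-\Omega(v_k)$. Then $v_{k+1}=v_k+\eta$ satisfies ${\sf T}v_{k+1}=\hat v$ and $\Omega(v_{k+1})\in\z_{k+1}(\F)$.

The $(\xi)$-adic limit $v$ gives a solution $S=e^v\Theta$ of (\ref{equ:S}) over $\A$ with ${\sf T}S=\hat S$. Put $\sigma_t=S\circ\Pi^{-1}$. Its coefficients lie in $\A$ and their expansions are the power series $(\partial^\alpha\hat\sigma)(c(t))/\alpha!$. This is condition (a) of definition \ref{def:ext}. The equation $\nabla S=0$ is condition (b). The Jacobian determinant of $\sigma_t$ at $\zeta=0$ is a non-zero element of $\K$, so it does not vanish on the ray. The first equation of (\ref{equ:S}) then gives (c).
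\end{proof}

\subsection{Normalization along the ray}
Assume the hypothesis of part (2). Then $(c(t),c'(t))\in TV\setminus\Xi$ for all but countably many $t$. After excluding countably many more directions, this holds on $R\setminus\{0\}$.

We make a specific choice of $\pi$. Let $d$ be the dimension of $V$ along $c$. Choose $f=(f_1,\dots,f_{n-d})$ in $I$ and order the coordinates so that $(f,z_1,\dots,z_d)$ is a chart at $c(t)$ for small $t\neq0$ and $c_d$ is not constant. Write $\xi=(x,y')$ with $y'=(y_1,\dots,y_{d-1})$. Define $\pi$ by
\[ f\circ\pi=x,\qquad \pi_i=c_i(t)+y_i\ \ (i<d),\qquad \pi_d=c_d(t). \]
Then $I=(x)$. At each point of the ray we use the notation of section 3 with $y=(y',s)$. The direction $\partial_s$ corresponds to $c'(t)$. Pairs $(\alpha,i)$ are now written $(\beta,j,i)$, where $\beta$ is the exponent of $y'$ and $j$ that of $s$.

Fix $k$. Let $\z$ be the space of fields in $\X_k$, over $\K$, that commute with $\Phi^*$, and let $M$ be its module. Let $e_{\beta,j,i}\in M$ be the functional $v\mapsto\partial_{y'}^\beta\partial_s^jw_i(v)(0)$. Then $\partial e_{\beta,j,i}=e_{\beta,j+1,i}$. The invariant fields in $\X_k$ at $c(t_0)$ form the space $\z(\C)$, where $\K$ embeds in $\C$ by evaluation at $t_0$. By duality, an index of positive degree is principal at $c(t_0)$ if and only if its functional is a $\K$-linear combination, in $M$, of smaller ones. In particular this does not depend on $t_0$.

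\begin{lem}\label{lem:free}
Fix $N$ and let $m$ be large. Assign an arbitrary element of $\F$ to each parametric $(\beta,0,i)$ with $|\beta|=m$. Then there is $v\in\z(\F)$, with $\nabla v=0$ and coefficients in $(\xi)^{N+1}$, such that $w(v)\in(y')^m$ and the $e_{\beta,0,i}(v)$ take the assigned values.
\end{lem}

\begin{proof}
By lemma \ref{lem:nonchar} there is $\ell\geq 1$ such that $\partial_sg_{r+1}=g_r$ for $r\geq\ell$. Let $(\beta,j,i)$ be principal, of degree $r+1>\ell$, with $j\geq1$. By (\ref{equ:ord}), an element of $g_{r+1}^\perp$ with this largest term is divisible by $\partial_s$. The quotient kills $g_r$, so $(\beta,j-1,i)$ is principal.

For $m\geq\ell$ let $M_m$ be the span of the $e_{\beta,j,i}$ with $|\beta|\leq m$. By the previous paragraph, a principal functional among them is an iterated derivative of a principal functional of total degree at most $m$. Differentiating the relation satisfied by the latter, we express the former through smaller functionals with $|\beta|\leq m$. So those $e_{\beta,j,i}$ with $|\beta|\leq m$ that are not combinations of smaller ones form a basis of $M_m$. It follows that, for $m>\ell$, the quotient $M_m/M_{m-1}$ is a free $\K[\partial]$-module on the parametric $e_{\beta,0,i}$ with $|\beta|=m$.

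Let $M'\subset M$ be spanned by the coefficients of the monomials of degree at most $N$ in $\xi$. It is a finitely generated $\K[\partial]$-module, hence Noetherian. So $M'\cap M_m=M'\cap M_{m-1}$ for large $m$, and then
\[ (M_m+M')/(M_{m-1}+M')\cong M_m/M_{m-1}. \]
The assigned values therefore define a $\K[\partial]$-linear map $M_m+M'\to\F$ that vanishes on $M_{m-1}+M'$. By lemma \ref{lem:inj} it extends to $M$. The extension is the required field.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
Let $S$ be a solution of (\ref{equ:S}) over $\A$, with ${\sf T}S=\hat S$ and $S\equiv\Theta$ modulo $(\xi)^2$. Suppose that it converges modulo $I^k$ at every $t_0\in R\setminus\{0\}$. We construct a solution with the same properties that is congruent to $S$ modulo $I^k$ and converges modulo $I^{k+1}$. Starting from part (1) with $k=0$, the $I$-adic limit of these solutions proves the theorem.

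Since $\hat\sigma$ identifies the ideals of the fixed points sets, there are $n-d$ of our generators of the ideal of $\Fix(\psi)$ and $d$ coordinates whose Jacobian at $\hat a_0$ is a non-zero element of $\K$. They form a chart at every $a_0(t_0)$. In this chart $\Fix(\psi)$, which is smooth of dimension $d$ by (c), is a coordinate subspace.

Express $S$ in this chart. Let $S^0$ be the sum of its terms of degree less than $k$ in $x$ or of degree at most $1$ in $\xi$. At every $t_0$ it is a convergent diffeomorphism sending $V$ to $\Fix(\psi)$. Thus $\Gamma=(S^0)^{-1}\circ S$ belongs to $G_k$ at every $t_0$, and it conjugates $\varphi$ to a convergent germ. Moreover $\Gamma\equiv Id$ modulo $(\xi)^2$, and
\[ w_i(\Gamma)=\sum_\beta w_{\beta,i}(t+s)\,(y')^\beta,\qquad w_{\beta,i}\in\A . \]

Every element of $\C((t))$ is the expansion of a holomorphic function on $D$ of modulus at most $1$ on $D\cap\{|t|\geq1/m\}$. Indeed, we may suppose that $D$ is narrow and bisected by the positive axis, and multiply a Borel--Ritt sum by $1-\exp(-\delta/\sqrt t)$ with $\delta>0$ small.

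For large $m$, lemma \ref{lem:free} holds with $N=N_m$, where $N_m\geq1$ and $N_m\to\infty$. The computation (\ref{equ:add}) remains valid with $(\xi)$ in place of ${\mathfrak m}$. Hence composing with $\exp v$, for $v$ as in the lemma, adds $w(v)$ to $w(\Gamma)$ modulo $(y')^{m+1}$. We do this successively for all large $m$. At the $m$th step we replace each $w_{\beta,i}$, with $|\beta|=m$ and $(\beta,0,i)$ parametric, by a function as in the previous paragraph with the same expansion.

The compositions converge $(\xi)$-adically. The fields used are flat, commute with $\Phi^*$ and are killed by $\nabla$. So the new series $S$ still solves (\ref{equ:S}) and has expansion $\hat S$. It is unchanged modulo $I^k$ and modulo $(\xi)^2$.

Fix $t_0$. If $(\beta,j,i)$ is parametric, then so is $(\beta,0,i)$. The corresponding functions $w_{\beta,i}$ are analytic at $t_0$, and all but finitely many are holomorphic and bounded by $1$ on a fixed disc around $t_0$. So the parametric part of $w(\Gamma)$ converges at $t_0$. By corollary \ref{cor:conv}, $\Gamma$ and $S$ converge modulo $I^{k+1}$.
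\end{proof}

\section{Convergence of normalized solutions}\label{sec:riq}

\begin{proof}[Proof of proposition \ref{pro:riq}]
By Dickson's lemma there is $\ell$, larger than the order of the system, such that every principal derivative of order greater than $\ell$ is a derivative of a principal one of order $\ell$. Subtract from $w$ the convergent subseries formed by its parametric monomials and its monomials of degree at most $\ell$. This does not change the symbol. Now $j^\ell w(0)=0$ and $w$ has only principal monomials.

Differentiating the system and taking linear combinations, we obtain for each principal $(\alpha,i)$ with $|\alpha|=\ell$ an equation
\begin{equation}\label{equ:riq}
\partial^\alpha w_i=\sum_{|\beta|=\ell,\ (\beta,j)<(\alpha,i)}c^{\alpha,i}_{\beta,j}\,\partial^\beta w_j+F_{\alpha,i}(y,j^\ell w).
\end{equation}
Here the $c^{\alpha,i}_{\beta,j}$ are constants. The function $F_{\alpha,i}$ is holomorphic, vanishes at $0$ and has no linear term in the derivatives of order $\ell$.

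On the pairs of degree $\ell$, the order (\ref{equ:ord}) is given by a weight $\langle\kappa,\alpha\rangle+i$ for a suitable $\kappa\in{\mathbb R}^d$. Replace $w_i(y)$ by $\rho^iw_i(\rho^{\kappa_1}y_1,\dots,\rho^{\kappa_d}y_d)$. This multiplies each constant by a positive power of $\rho$. So we may suppose $\sum_{\beta,j}|c^{\alpha,i}_{\beta,j}|\leq1/2$.

Form a series $G(T,U_0,\dots,U_\ell)$ as follows. In each $F_{\alpha,i}$ replace the coefficients by their moduli, each $y_j$ by $T$ and each derivative of order $r$ by $U_r$. Then add the results. Both $G$ and $\partial G/\partial U_\ell$ vanish at $0$. By the implicit function theorem and Cauchy's theorem, the equation
\[ U^{(\ell)}=2G(T,U,U',\dots,U^{(\ell)}) \]
has a convergent solution $U(T)=O(T^{\ell+1})$. Its coefficients are determined recursively and are non-negative.

Put $\mu_m=\max_{i,\,|\alpha|=m}|\partial^\alpha w_i(0)|$. We claim that $\mu_m\leq U^{(m)}(0)$. This is clear for $m\leq\ell$. For $m>\ell$, apply a derivative of order $m-\ell$ to (\ref{equ:riq}) and evaluate at $0$. The contribution of $F_{\alpha,i}$ involves only derivatives of $w$ of order less than $m$. By induction, and comparison with $U(y_1+\dots+y_d)$, its modulus is at most $U^{(m)}(0)/2$. Every principal derivative of order $m$ arises on a left-hand side, and the others vanish at $0$. Hence $\mu_m\leq\mu_m/2+U^{(m)}(0)/2$. This proves the claim, so $w$ converges.
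\end{proof}

\section{Sectorial solutions}\label{sec:sec}

\begin{proof}[Proof of proposition \ref{pro:sec}]
Let $\p\subset\R$ be the prime ideal of relations of $\hat u$. Put $\p_0=\p\cap\C\{t,u\}$ and $R_0=\C\{t,u\}/\p_0$.

\emph{Step 1: reduction to a determined system.}
The function $t$ is not constant on the irreducible germ defined by $\p_0$, so it is a submersion at its general points. Let $m_0$ be the codimension of that germ. After renumbering, there are $f_1,\dots,f_{m_0}\in\p_0$ with $\det(\partial f_i/\partial u_j)_{i,j\leq m_0}\notin\p_0$. They generate $\p_0$ after localization at $\p_0$. Thus $\delta\p_0\subset(f_1,\dots,f_{m_0})$ for some $\delta\notin\p_0$. Put $r_i=0$ for $i\leq m_0$.

Order the derivatives $u_i^{(j)}$, for $i>m_0$ and $j\geq1$, lexicographically by $(j,i)$. Call such a derivative \emph{dependent} if its value at $\hat u$ is algebraic over the field generated by $R_0$ and the values of the preceding ones. Otherwise call it \emph{free}. The equations $f_i'=0$, $i\leq m_0$, express $\hat u_1',\dots,\hat u_{m_0}'$ through the other first derivatives. Hence the derivative of a dependent derivative is dependent.

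For $i>m_0$, let $r_i\in[1,\infty]$ be the least order of a dependent derivative of $u_i$. If $r_i<\infty$, take the minimal polynomial of $\hat u_i^{(r_i)}$ over the field generated by $R_0$ and the free derivatives, and clear denominators. We get $f_i\in\p$ involving only $t$, $u$, free derivatives and $u_i^{(r_i)}$, with $\partial f_i/\partial u_i^{(r_i)}\notin\p$.

We claim that a sectorial solution $u\sim\hat u$ of the equations $f_i=0$, $r_i<\infty$, satisfies all the relations. Let ${\mathfrak q}\subset\p$ be its prime differential ideal of relations. It contains $\p_0$ because $\delta[u]\neq0$. Let $R_1\subset\R/{\mathfrak q}$ be generated by $R_0$ and the free derivatives. By the equations $f_i=0$ and $f_1'=\dots=f_{m_0}'=0$, the derivative of every element of $R_1$ is algebraic over $R_1$. So the elements of the fraction field that are algebraic over $R_1$ form a differential subfield, which must be the whole field. A non-zero ideal of $\R/{\mathfrak q}$ therefore meets $R_1\setminus\{0\}$. The ideal $\p/{\mathfrak q}$ does not, since the free derivatives of $\hat u$ are algebraically independent over $R_0$. Hence ${\mathfrak q}=\p$.

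\emph{Step 2: the linear problem.}
Take a Borel--Ritt sum $\tilde u\sim\hat u$, and put $u_i=\tilde u_i$ when $r_i=\infty$. For the other indices, let $Z_1$ collect the derivatives of $u_i-\tilde u_i$ of order less than $r_i$, and $Z_2$ those of order $r_i$. The system becomes
\begin{equation}\label{equ:dae}
Z_1'=\Lambda_1Z_1+\Lambda_2Z_2,\qquad A_1(t)Z_1+A_2(t)Z_2=\eta(t)+Q(t,Z).
\end{equation}
The $\Lambda_j$ are constant, the $A_j$ have asymptotic expansions, $\eta$ is flat and $Q$ is holomorphic and uniformly $O(|Z|^2)$. The matrix $A_2$ is block triangular, and by step 1 its determinant has a non-zero expansion. Eliminating $Z_2$ from the linear part leads to the operator $d/dt-B$, where $B=\Lambda_1-\Lambda_2A_2^{-1}A_1$.

We use the Hukuhara--Turrittin theorem \cite[Theorem 19.1]{Wa}. On a narrow sector, this operator has a fundamental matrix $H(t)\,{\rm diag}(e^{q_j(t)})$. The matrices $H^{\pm1}$ are bounded by a power of $1/|t|$. The $q_j$ are polynomials without constant term in a root of $1/t$, and they depend only on the expansion of $B$. We exclude the finitely many directions on which the leading term $bt^{-\kappa}$ of some non-zero $q_j$ is purely imaginary. After a rotation, our direction is the positive axis.

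Let $D'$ be a thin open rhombus with long diagonal $[0,t_1]$. Its angles are fixed and $t_1$ is small. Let $E_N$ be the Banach space of holomorphic functions on $D'$ with finite norm $\|f\|_N=\sup|t^{-N}f|$. For $q=q_j$, solve $z'=q'z+f$ by
\[ z(t)=\int_{t_*}^te^{q(t)-q(r)}f(r)\,dr \]
along a segment. There are two cases.
\begin{itemize}
\item If $q=0$ or ${\rm Re}\,b>0$, take $t_*=0$. On the segment, $|e^{q(t)-q(r)}|\leq1$ and $|r|\leq|t|$.
\item If ${\rm Re}\,b<0$, take $t_*=t_1$. Going from $t$ to $t_1$, the derivative of ${\rm Re}\,q(r)-N\log|r|$ with respect to length is at least $C|r|^{-\kappa-1}-N/|r|$, with $C>0$. This is bounded below, so $|e^{q(t)-q(r)}||r|^N\leq C_N|t|^N$.
\end{itemize}
In both cases $f\mapsto z$ is bounded on each $E_N$, $N\geq0$, uniformly for small $t_1$. Consequently there are an integer $N_0$ and a linear operator ${\mathcal G}$ solving (\ref{equ:dae}) for a given right-hand side in the second equation, such that ${\mathcal G}:E_{N+N_0}\to E_N$ is bounded for every $N\geq0$, uniformly for small $t_1$.

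\emph{Step 3: the nonlinear problem.}
Fix $N>N_0$. On the unit ball of $E_N$, the map $Z\mapsto Q(t,Z)\in E_{N+N_0}$ has Lipschitz constant $O(t_1^{N-N_0})$. Moreover $\|\eta\|_{N+N_0}\to0$ as $t_1\to0$. So, for small $t_1$, the map $Z\mapsto{\mathcal G}(\eta+Q(t,Z))$ is a contraction of that ball. Its fixed point solves (\ref{equ:dae}). If it lies in $E_{N'}$ with $N'\geq N$, then it lies in $E_{2N'-N_0}$. Hence it is flat, and $u\sim\hat u$ on a sector $D\subset D'$.
\end{proof}

\end{document}
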